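\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\m}{\setminus}
\newcommand{\id}{{\rm id}}
\newcommand{\fin}{\hspace*{\fill}$\square$\vspace*{2mm}}

\begin{document}

\title[Nash bifurcation values]{Nash bifurcation values of families of real curves and of higher dimensional manifolds}
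\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known characterisations of the typical values of a real polynomial map produce C$^\infty$ trivialisations. We characterise Nash triviality, for any number of parameters and any fibre dimension $d$. For $d=1$ the condition is that of Joi\c ta and Tib\u ar. Smooth triviality implies Nash triviality if $d\le 3$, and does not if $d\ge 5$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X\subset\bR^m$ be a closed Nash submanifold of dimension $n$, for instance a nonsingular algebraic set. Let $F:X\to\bR^p$ be a Nash map, that is, a semialgebraic C$^\infty$ map. We write $X_t:=F^{-1}(t)$, $d:=n-p\ge1$ and $\Reg F:=\bR^p\m\overline{F(\Sing F)}$. The map $F$ is \emph{trivial at $a$} in a given category if there is an isomorphism $X_a\times D\to F^{-1}(D)$ over some neighbourhood $D$ of $a$. The values where C$^\infty$ triviality fails form the bifurcation set $B(F)$. Those where Nash triviality fails form a set $B_N(F)\supset B(F)$.

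For algebraic families of curves, Joi\c ta and Tib\u ar \cite{JT1} proved that a value $a\in\Reg F$ lies outside $B(F)$ if and only if $\chi(X_t)$ is constant near $a$ and no component of $X_t$ vanishes at infinity as $t\to a$. The one-parameter case is due to Tib\u ar and Zaharia \cite{TZ}. Criteria for $d=2$ were found later \cite{JT2}, \cite{IN2}, and Serre fibrations were characterised for all $d$ in \cite{IN1}. The trivialisations in these works come from flows and from infinite exhaustions, so they have no reason to be semialgebraic. Semialgebraic and Nash trivialisations are available over the strata of some partition of the target \cite{Ha}, \cite{CS}, and for proper submersions \cite{CS}, \cite{FKS}. These results do not say whether a given value of a non-proper map belongs to $B_N(F)$, even for $d=1$.

We solve this problem for all $d$ and $p$. Let $a\in\Reg F$, and fix $R$ such that $X_a$ is transversal to all spheres of radius $\ge R$ centred at the origin. For $t$ close to $a$, and for $R'$ large enough depending on $t$, the compact manifold
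\[ W_t:=X_t\cap\{R\le\|x\|\le R'\} \]
is a cobordism from its inner boundary $\partial_-W_t$ to its outer boundary $\partial_+W_t$. A cobordism $W$ is a \emph{product} if $(W,\partial_-W)$ is diffeomorphic to $(\partial_-W\times[0,1],\partial_-W\times\{0\})$.

\begin{theorem}\label{t:main}
For $a\in\Reg F$ the following conditions are equivalent:
\begin{enumerate}
\item $F$ is Nash trivial at $a$;
\item $F$ is trivial at $a$ by a semialgebraic homeomorphism;
\item $W_t$ is a product for every $t$ in some neighbourhood of $a$.
\end{enumerate}
If $d=1$, they are also equivalent to:
\begin{enumerate}
\item[\rm(d)] $\chi(X_t)$ is constant near $a$, and no component of $X_t$ vanishes at infinity as $t\to a$.
\end{enumerate}
\end{theorem}

Thus the hypotheses of \cite{JT1} already yield a trivialisation by analytic algebraic functions. Condition (c) concerns one fibre at a time, and no compatibility between the product structures is required. It is natural to ask whether $B_N(F)=B(F)$ always holds. The answer depends on $d$.

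\begin{theorem}\label{t:compare} \
\begin{enumerate}
\item If $d\le3$ and $F$ is topologically trivial at $a\in\Reg F$, then $F$ is Nash trivial at $a$. In particular $B_N(F)=B(F)$.
\item For every $d\ge5$ there is a polynomial $f:\bR^{d+1}\to\bR$ which is {\rm C}$^\infty$ trivial at $0$ but not semialgebraically trivial at $0$.
\item The equality $B_N(F)=B(F)$ holds for all $F$ with $d=4$ if and only if every invertible smooth cobordism between closed $3$-manifolds is a product.
\end{enumerate}
\end{theorem}

The maps $f\times\id$ extend (b) to any number of parameters. We do not decide the topological statement in (c), which contains the smooth Schoenflies conjecture in $S^4$ (Remark \ref{r:four}). Finally, the local trivialisations can be made global.

\begin{theorem}\label{t:global}
The set $B_N(F)$ is semialgebraic, and its complement is a finite union of open semialgebraic sets over which $F$ is Nash trivial. Moreover $F$ is Nash trivial over every open semialgebraic set $U\subset\bR^p\m B_N(F)$ which is Nash diffeomorphic to $\bR^p$.
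\end{theorem}

In \S\ref{s:versus} we compare these statements with their known counterparts and list our tools. The three theorems are proved in \S\ref{s:product}, \S\ref{s:invert} and \S\ref{s:global} respectively.

\section{Nash versus smooth setting}\label{s:versus}

\subsection{The Abhyankar-Moh-Suzuki theorem}
A polynomial $\bC^2\to\bC$ which is a locally trivial fibration becomes linear after a polynomial automorphism \cite{AM}, \cite{Su}. As observed in \cite[\S2.1]{JT1}, the real analogue fails. It becomes true with Nash automorphisms, and in more variables.

\begin{corollary}\label{c:ams}
Let $F:\bR^n\to\bR^p$ be a polynomial or Nash map with $1\le n-p\le3$ and $B(F)=\emptyset$. Then $F\circ\varphi$ is a linear projection for some Nash diffeomorphism $\varphi$ of $\bR^n$.
\end{corollary}

A submersion whose fibres are diffeomorphic to $\bR^d$ is a locally trivial fibration \cite{Pa}, \cite{Me}. The case $d=1$ is a key step in \cite{TZ} and \cite{JT1}. The Nash version holds in every dimension.

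\begin{corollary}\label{c:euclid}
A Nash submersion $X\to\bR^p$ all of whose fibres are Nash diffeomorphic to $\bR^d$ is Nash trivial over $\bR^p$.
\end{corollary}

Both corollaries are proved in \S\ref{s:global}. One cannot pass from Nash maps to rational maps.

\begin{example}
Let $f(x,y)=y^3+y-x^2$. Then $(x,f)$ is a Nash diffeomorphism of $\bR^2$. The fibre $f^{-1}(t)$ is a cubic with $j$-invariant $6912/(4+27t^2)$, so no trivialisation is birational.
\end{example}

\subsection{Euler characteristic tests}
Constant Euler characteristic and non-vanishing also characterise the typical values of families of complex affine curves \cite{JT2}. For polynomial maps $\bR^n\to\bR^{n-2}$ one adds that the nearby fibres have no compact component outside a large ball \cite{IN2}. In both cases $d=2$, so by Theorem \ref{t:compare}(a) these tests detect Nash triviality as well. Having connected and diffeomorphic fibres is not sufficient for $d=2$, see \cite{JT3}.

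\subsection{The Milnor set}
Let $\rho\ge0$ be a Nash function on $F^{-1}(D)$, where $D$ is a ball around $a\in\Reg F$, such that $(F,\rho)$ is proper over $D\times\bR$. Say that $a$ is \emph{$\rho$-regular} if $\rho$ is bounded on the critical set of $(F,\rho)$ over some neighbourhood of $a$. For distance functions this is a classical sufficient condition for triviality, and it is not necessary \cite[\S2.3]{JT1}. By Lemma \ref{l:indep} below, $\rho$-regularity implies condition (c) of Theorem \ref{t:main}. Conversely, a Nash trivialisation provides such a $\rho$, by pulling back a proper Nash function from $X_a$. Hence \emph{$a\notin B_N(F)$ if and only if $a$ is $\rho$-regular for some $\rho$}. So these conditions, taken together, detect $B(F)$ exactly when $d\le3$, and in general they do not when $d\ge5$.

\subsection{Tools}\label{ss:tools}
All our Nash manifolds are affine. A \emph{cell} is a Nash submanifold which is Nash diffeomorphic to some $\bR^k$. We use freely cell decompositions, semialgebraic choice, curve selection, Nash tubular neighbourhoods and semialgebraic C$^1$ partitions of unity \cite{BCR}, \cite{Sh1}. We also use the following theorems.

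\begin{itemize}
\item[(T1)] A proper Nash submersion from a Nash manifold with boundary to a cell, whose restriction to the boundary is a submersion, is Nash trivial \cite{CS}, \cite[Theorem I]{FKS}.
\item[(T2)] A semialgebraic family of Nash submanifolds of $\bR^m$ is Nash trivial over each cell of some finite partition of the parameter set \cite[Theorem A]{CS}.
\item[(T3)] For $k=0,1$, semialgebraic C$^k$ maps between Nash manifolds can be approximated by Nash maps in the semialgebraic Whitney C$^k$ topology. For $k=1$ the diffeomorphisms form an open set \cite[II.4.1, II.1.7]{Sh1}.
\item[(T4)] Diffeomorphic compact Nash manifolds with boundary are Nash diffeomorphic \cite[VI.2.2]{Sh1}.
\end{itemize}

By (T3), \emph{a semialgebraic {\rm C}$^1$ trivialisation over an open set yields a Nash one}: write its inverse as $(G,F)$ and approximate $G$ only.

Over $\Reg F$, the map $(x,\nu)\mapsto(x+\nu,F(x))$, where $\nu$ is normal to the fibre at $x$, is a Nash diffeomorphism on a semialgebraic neighbourhood of the zero section. Its inverse gives a Nash map $r(x,t)$, defined on an open semialgebraic neighbourhood of the graph of $F$ in $\bR^m\times\Reg F$, with
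\[ r(x,t)\in X_t,\qquad r(x,F(x))=x. \]

\section{The product condition}\label{s:product}

\subsection{Cores}
An \emph{exhaustion} of a Nash manifold $V$ is a proper Nash function $\rho:V\to[0,\infty)$. It has finitely many critical values. Let $K\subset V$ be a compact smooth submanifold of codimension $0$. For large $R$ we have a cobordism
\[ W(V,K):=\{\rho\le R\}\m\Int K,\qquad \partial_-W(V,K)=\partial K . \]
Up to diffeomorphism it depends neither on $R$ nor on $\rho$. Indeed, two exhaustions eventually increase along every semialgebraic arc tending to infinity. By curve selection, their gradients are non-zero and not opposite outside a compact set. Hence some vector field increases both of them there, and the region between their high levels is a product.

\begin{definition}
We call $K$ a \emph{core} of $V$ if $W(V,K)$ is a product.
\end{definition}

\begin{lemma}\label{l:indep}
Let $a\in\Reg F$ and let $K$ be a core of $X_a$. Let $e_t:K\to X_t$ be a smooth family of maps, for $t$ near $a$, such that $e_a$ is the inclusion. Then $W(X_t,e_t(K))\cong W_t$ for all $t$ close enough to $a$.
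\end{lemma}

\begin{proof}
If $e'$ is another such family and $t$ is close to $a$, then $r((1-\lambda)e_t+\lambda e'_t,t)$, $\lambda\in[0,1]$, is an isotopy of embeddings. It extends to a compactly supported isotopy of $X_t$, so the cobordism does not depend on $e$. Any two cores lie in the interior of a third one, with product differences. Using a family defined on the third, we see that the cobordism does not depend on $K$ either. We obtain $W_t$ from $K=X_a\cap\{\|x\|\le R\}$ and Ehresmann's theorem.
\end{proof}

Given a Nash manifold $V$, we use an exhaustion and (T1) to identify the complement of a compact subset of $V$ with $\Sigma\times(-1,\infty)$, where $\Sigma$ is a compact Nash manifold. The second coordinate is denoted by $y$. We set
\[ V_y:=V\m\bigl(\Sigma\times(y,\infty)\bigr),\qquad K:=V_0 . \]
A \emph{partial trivialisation} over an open semialgebraic set $U\subset\Reg F$ is a Nash map $e:\Int V_2\times U\to X$ such that each $e_t:=e(\cdot,t)$ is an open embedding into $X_t$. We put
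\[ C(e):=\{t\in U\mid e_t(K)\text{ is a core of }X_t\}. \]
For example, if $V=X_a$, then $e=r$ is a partial trivialisation over a small ball around $a$. By Lemma \ref{l:indep}, condition (c) then means that $a\in\Int C(e)$. Our aim is the following statement.

\begin{proposition}\label{p:key}
Let $e$ be a partial trivialisation over $U$. Then $C(e)$ is semialgebraic. If $C(e)=U$, then $F$ is Nash trivial over $U$.
\end{proposition}

Let $A\subset U$ be a Nash submanifold. A \emph{normalised trivialisation} over $A$ is a semialgebraic C$^1$ diffeomorphism $V\times A\to F^{-1}(A)$ over $A$ which equals $e$ on $K\times A$.

\subsection{Trivialisations over cells}

\begin{lemma}\label{l:cells}
The set $C(e)$ is semialgebraic. Every semialgebraic subset of $C(e)$ has a finite partition into cells which carry normalised trivialisations.
\end{lemma}

\begin{proof}
Let $\rho(x)=\|x\|^2$. Choose a semialgebraic function $R$ on $U$ such that $R(t)-1$ exceeds the critical values of $\rho$ on $X_t$ and the maximum of $\rho$ on $e_t(K)$. Any semialgebraic subset of $U$ has a finite partition into cells $A$ on which $R$ is Nash. The set $F^{-1}(A)$ is the union of three pieces:
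\[ e(K\times A),\qquad W_A:=\{\rho\le R\circ F\}\m e(\Int K\times A),\qquad \{\rho\ge R\circ F\}. \]
By (T1), $W_A\to A$ is Nash trivial. Its fibres are the cobordisms $W(X_t,e_t(K))$, so $A$ is either contained in $C(e)$ or disjoint from it. This proves the first claim.

Assume that $A\subset C(e)$. By (T4), $W_A$ is Nash isomorphic over $A$ to $\Sigma\times[0,1]\times A$. By (T1) applied to $(F,\rho-R\circ F)$, the third piece is Nash isomorphic over $A$ to $\Sigma\times[1,\infty)\times A$. After composing with automorphisms of $\Sigma\times A$ over $A$, the three parametrisations agree on their common boundaries. We obtain a homeomorphism $h:V\times A\to F^{-1}(A)$ over $A$, equal to $e$ on $K\times A$, which is a Nash diffeomorphism on each of the three closed pieces. It remains to smooth $h$ along $y=0$ and $y=1$.

For $i=0,1$ and $z\in\Sigma$, let $\xi_i^\pm(z,t)\in\bR^m$ be the one-sided derivatives $\partial_yh(z,i^\pm,t)$. For $\kappa>0$ put
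\[ \theta(u):=\frac{\kappa u(1-u)^2}{\kappa+u},\qquad u\in[0,1]. \]
Then $\theta(0)=\theta(1)=\theta'(1)=0$, $\theta'(0)=1$ and $-2\kappa\le\theta'\le1$. For $0<\delta<1$ define
\[ \tilde h(z,y,t):=r\Bigl(h(z,y,t)+\delta\,\theta\Bigl(\frac{y-i}{\delta}\Bigr)(\xi_i^--\xi_i^+),\ t\Bigr)\quad\text{if } i\le y\le i+\delta, \]
and $\tilde h:=h$ elsewhere. The first derivatives match along $y=i$ and along $y=i+\delta$.

Fix $t$. Modulo the tangent space of $h_t(\Sigma\times\{i\})$ we have $\xi_i^+\equiv\alpha_i\xi_i^-$, with $\alpha_i(z)>0$. Choose $\kappa$ with $2\kappa<\min\alpha_i$. As $\delta\to0$, uniformly on the strip $i\le y\le i+\delta$, the derivative $\partial_z\tilde h$ tends to $\partial_zh(z,i,t)$, and $\partial_y\tilde h$ differs by $o(1)$ from
\[ \theta'\xi_i^-+(1-\theta')\xi_i^+\equiv\bigl(\theta'+(1-\theta')\alpha_i\bigr)\xi_i^- . \]
The last coefficient is at least $\min(1,\alpha_i-2\kappa)>0$. So for small $\delta$ the map $\tilde h_t$ is a proper local diffeomorphism, hence a covering. A fixed point of $X_t$ outside $h_t(\Sigma\times\{0,1\})$ has exactly one preimage when $\delta$ is small. Taking such a point in each component, we conclude that $\tilde h_t$ is a diffeomorphism.

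The set of triples $(t,\kappa,\delta)$ for which $\tilde h_t$ is defined and is a diffeomorphism is semialgebraic, and it projects onto $A$. After subdividing $A$ we may choose $\kappa$ and $\delta$ as Nash functions of $t$. Then $\tilde h$ is a normalised trivialisation.
\end{proof}

\subsection{Pushing to infinity}
The trivialisations over different cells are unrelated. To fit them together we push their discrepancy to infinity as $t$ approaches the smaller cell. This is a variant of the Alexander trick and of the stretching arguments of \cite{St}, \cite[Essay II]{KS}. Here it is applied only once in each dimension, and therefore it stays semialgebraic.

Let $\beta(u)=(1-u^2)^2$ for $|u|\le1$, and $\beta(u)=0$ otherwise. For $s\ge0$ let $g_s:V\to V$ be the identity outside $\Sigma\times(-1,\infty)$, and let it act on the coordinate $y$ by
\[ y\mapsto y+s\beta(2y)\ \ (y\le0),\qquad y\mapsto y+s\beta\Bigl(\frac{y}{2s+1}\Bigr)\ \ (y\ge0). \]
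Since $|\beta'|<2$ and $\beta'(0)=0$, this is a semialgebraic C$^1$ family of diffeomorphisms. It satisfies $g_0=\id$, $g_s(K)=V_s$, and $g_s=\id$ outside $V_{2s+1}$.

\begin{lemma}\label{l:push}
Let $S'\subset S$ be closed semialgebraic subsets of $U$ such that $A:=S\m S'$ is a Nash submanifold. If there are normalised trivialisations $\Phi$ over $U\m S$ and $\Psi$ over $A$, then there is one over $U\m S'$.
\end{lemma}

\begin{proof}
\emph{Step 1: extending $\Psi$.} Let $T\subset U\m S'$ be an open semialgebraic neighbourhood of $A$ with a Nash retraction $\pi:T\to A$. Let $\phi$ be a semialgebraic C$^1$ function on $V$, equal to $1$ on $K$ and supported in $V_1$. The formula
\[ c(v,t):=r\Bigl(\Psi(v,\pi(t))+\phi(v)\bigl[e(v,t)-e(v,\pi(t))\bigr],\ t\Bigr) \]
defines a semialgebraic C$^1$ map on an open subset of $V\times T$. It equals $\Psi$ on $V\times A$, and it equals $e$ on $K\times T$. Put
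\[ \ell(t):=\sup\{y\ge0\mid c_t\text{ is defined on $V_y$ and embeds it in }X_t\}\in(0,\infty]. \]
As $V_y$ is compact, $\ell$ is lower semicontinuous. It is semialgebraic and equals $\infty$ on $A$. Shrinking $T$, we may assume that $\ell>4$.

\smallskip
\emph{Step 2: the length of the push.} For $t\in T\m S$ put
\[ \tau(t):=\dist(t,S)+\sup_{t'\in T}\ \frac1{\ell(t')}\max\Bigl(0,\,1-\frac{2\|t-t'\|}{\dist(t,S)}\Bigr). \]
This function is semialgebraic, and it is continuous because $1/\ell$ is bounded. We have $\tau>1/\ell$. Also $\tau(t)\to0$ when $t$ tends to a point of $A$, because $1/\ell$ is upper semicontinuous and vanishes on $A$. By (T3) there is a Nash function on $T\m S$ lying between $1/(8\tau)$ and $1/(4\tau)$. Multiply it by a semialgebraic C$^1$ function $U\m S'\to[0,1]$ which equals $1$ near $A$ and is supported in $T$. We get a semialgebraic C$^1$ function $s:U\m S\to[0,\infty)$ such that
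\[ \supp s\subset T\m S,\qquad 2s+1<\ell\ \text{ on }T\m S,\qquad s(t)\to\infty\ \text{ as }t\to t_0\in A. \]

\smallskip
\emph{Step 3: the new trivialisation.} For $t\in T\m S$ define a diffeomorphism $\hat g_t$ of $X_t$ as $c_t\circ g_{s(t)}\circ c_t^{-1}$ on $c_t(V_{2s(t)+1})$ and as the identity elsewhere. For $t\in U\m(S\cup T)$ put $\hat g_t:=\id$. The map $c$ is an open embedding on $\{(v,t)\mid t\in T,\ v\in V_y\text{ for some }y<\ell(t)\}$. The union of the sets $c_t(V_{2s(t)+1})$, $t\in\supp s$, is proper over $U\m S$, hence closed in $F^{-1}(U\m S)$. So the $\hat g_t$ form a semialgebraic C$^1$ diffeomorphism of $F^{-1}(U\m S)$. Set
\begin{equation}\label{eq:push}
\Phi'_t:=\hat g_t\circ\Phi_t\circ g_{s(t)}^{-1}\quad(t\in U\m S),\qquad \Phi'_t:=\Psi_t\quad(t\in A).
\end{equation}
Each $\Phi'_t$ is a diffeomorphism $V\to X_t$, and $\Phi'$ is C$^1$ over $U\m S$.

Let $t\in T\m S$ and $v\in V_{s(t)}$. Then $g_{s(t)}^{-1}(v)$ lies in $K$, where $\Phi_t=e_t=c_t$. Therefore
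\[ \Phi'_t(v)=c_t(v)\qquad\text{for all } v\in V_{s(t)}. \]
Since $s$ tends to infinity along $A$, we have $\Phi'=c$ near every point of $V\times A$. Thus $\Phi'$ is C$^1$ over $U\m S'$. The same identity gives $\Phi'=e$ on $K\times T$, while $\Phi'_t=\Phi_t$ for $t\notin T$. Hence $\Phi'$ is a normalised trivialisation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
The first claim is in Lemma \ref{l:cells}. Assume that $C(e)=U$. Suppose that there is a normalised trivialisation over $U\m S$, where $S\ne\emptyset$ is closed in $U$ and semialgebraic. This holds vacuously for $S=U$. Partition $S$ as in Lemma \ref{l:cells}. Let $S'$ be the closure in $U$ of the union of the cells of dimension $<\dim S$ and of the frontiers of the other cells. Then $\dim S'<\dim S$. The set $S\m S'$ is a disjoint union of open subsets of cells, each of them open in $S$, so it carries a normalised trivialisation. By Lemma \ref{l:push} we may replace $S$ by $S'$. After at most $p+1$ steps $S$ is empty, and we conclude by (T3).
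\end{proof}

\subsection{Proof of Theorem \ref{t:main}, first part}
Proposition \ref{p:key}, applied to $V=X_a$ and $e=r$, gives (c)$\Rightarrow$(a). A Nash trivialisation carries cores to cores, so Lemma \ref{l:indep} gives (a)$\Rightarrow$(c). The implication (a)$\Rightarrow$(b) is clear.

Let $d=1$. As in \cite{JT1}, non-vanishing means that some fixed ball meets all components of $X_t$, for all $t$ near $a$. Clearly (a) implies (d). Assume (d), and take $R$ larger than the radius of this ball. Then every component of $W_t$ meets $\partial_-W_t$. So it is an arc with at least one endpoint in $\partial_-W_t$. Since
\[ \#\,\partial_-W_t=2\chi(X_a)=2\chi(X_t)=\#\,\partial_+W_t, \]
each arc has exactly one endpoint on each side. This is (c).\fin

\subsection{Proof of Theorem \ref{t:main}, second part}
It remains to prove (b)$\Rightarrow$(c). We use three classical theorems.
\begin{itemize}
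\item A continuous semialgebraic function on a compact set becomes affine on the simplices of some semialgebraic triangulation \cite[II.3]{Sh2}.
\item Semialgebraically homeomorphic compact polyhedral pairs are PL homeomorphic. A polyhedron which is a manifold with semialgebraic charts is a PL manifold \cite{SY}, \cite[III.1]{Sh2}.
\item A compact smooth cobordism whose Whitehead triangulation is a PL product is a smooth product \cite{Mu2}, \cite[Part I]{HM}.
\end{itemize}

Let $V=X_a$ and $e=r$, and let $h:V\times D\to F^{-1}(D)$ be a semialgebraic trivialisation with $h_a=\id$. Shrinking $D$, we have
\[ h_t(V_{-1/2})\subset e_t(\Int K),\qquad e_t(K)\subset h_t(\Int V_1). \]
Suppose that (c) fails. As $C(e)$ is semialgebraic, there is a continuous semialgebraic arc $\gamma:[0,1]\to D$ with $\gamma(0)=a$ and $\gamma(s)\notin C(e)$ for $s>0$. Consider the compact set
\[ Z:=\{(x,s)\mid x\in Z_s\},\qquad Z_s:=h_{\gamma(s)}(V_1)\m e_{\gamma(s)}(\Int K). \]
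It splits into pieces indexed by the components of $\Sigma$. We treat them separately, so we may assume that $\Sigma$ is connected. The maps $h$ and $e$ provide semialgebraic charts in which $Z$ is a $(d+1)$-manifold with boundary. The slice $Z_0=\Sigma\times[0,1]$ lies in $\partial Z$.

Triangulate $Z$ so that the function $s$ is affine on simplices. Then $Z$ is a PL manifold and $Z_0$ is a PL submanifold of codimension $0$ in $\partial Z$. For small $s>0$, the slice $Z_s$ is the frontier of a regular neighbourhood of $Z_0$ in $Z$. Another regular neighbourhood is $N\times[0,1]$, taken in a collar of $\partial Z$, where $N$ is $Z_0$ together with an exterior collar in $\partial Z$. Its frontier is PL homeomorphic to $Z_0$. By uniqueness of regular neighbourhoods \cite[Ch.~3]{RS}, $Z_s$ is PL homeomorphic to $\Sigma\times[0,1]$.

Fix such an $s$, and put $t=\gamma(s)$ and $W=W(X_t,e_t(K))$. The set $X_t\m e_t(\Int K)$ is obtained from $Z_s$, and also from $W$, by attaching a semialgebraic open collar to the outer boundary. Pass to its one-point compactification. We see that the polyhedra obtained from $Z_s$ and from $W$ by coning off the outer boundary are semialgebraically homeomorphic, with the cone points corresponding. So they are PL homeomorphic, again with the cone points corresponding. Removing open stars of these points shows that every semialgebraic triangulation of $W$ is a PL product.

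Finally, $W$ has a Whitehead triangulation which is semialgebraic. To get one, embed $W$ in a half-space by a semialgebraic C$^2$ map, as a product near the boundary hyperplane. Then project onto $W$ a fine secant approximation of any Whitehead triangulation, cf.\ \cite[\S\S8--9]{Mu1}. It follows that $W$ is a smooth product, which contradicts $t\notin C(e)$.\fin

\section{The invertibility condition}\label{s:invert}

A cobordism $W$ from $M'$ to $M$ is \emph{invertible} if there is a cobordism $W'$ from $M$ to $M'$ such that both composites are products. Invertible cobordisms are $h$-cobordisms. The converse holds in dimensions $\ge5$, see \cite{St}, \cite[\S3]{HJ}. We recall a classical fact, valid in the smooth and in the topological category.

\begin{lemma}\label{l:collar}
A cobordism $W$ is invertible if and only if $W\m\partial_+W\cong\partial_-W\times[0,1)$.
\end{lemma}

\begin{proof}
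If $W'$ is an inverse, group the terms of $W\cup W'\cup W\cup\cdots$ in pairs in the two possible ways. Conversely, if $W\m\partial_+W$ is an open collar, then it is exhausted both by closed collars and by copies of $W$. Alternating the two gives consecutive cobordisms $W,W',W''$ such that $W\cup W'$ and $W'\cup W''$ are products. Then $W'$ is invertible, and so is $W$.
\end{proof}

\begin{lemma}\label{l:invert}
Let $a\in\Reg F$. If $F$ is topologically (resp.\ {\rm C}$^\infty$) trivial at $a$, then $W_t$ is topologically (resp.\ smoothly) invertible for $t$ near $a$. If $p=1$ and $W_t$ is smoothly invertible for $t$ near $a$, then $a\notin B(F)$.
\end{lemma}

\begin{proof}
Let $V=X_a$ and $e=r$. Let $h$ be a trivialisation over a small ball, with $h_a=\id$. Along the segment from $a$ to $t$, the maps $h_{t'}^{-1}\circ e_{t'}$ form an isotopy of open embeddings of $\Int V_2$ in $V$. Its restriction to $K$ extends to an ambient isotopy; in the topological case this is \cite[Cor.~1.2]{EK}. Hence $X_t\m e_t(\Int K)\cong\Sigma\times[0,\infty)$, and Lemma \ref{l:collar} applies.

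Now let $p=1$. By (T2), $F$ is trivial over both components of $D\m\{a\}$, for a small interval $D$ around $a$. By Lemma \ref{l:collar}, each $e_t|_K$ extends to a diffeomorphism $V\to X_t$. Choose such an extension at one point of each component. The isotopy extension theorem then gives a C$^\infty$ trivialisation $\Phi$ over $D\m\{a\}$ which equals $e$ on $K\times(D\m\{a\})$. Repeat the proof of Lemma \ref{l:push} with $S=A=\{a\}$, $\Psi=\id$ and $c=r$, taking $\beta$ and $s$ of class C$^\infty$, with $\beta=1$ near $0$. Formula \eqref{eq:push} gives a C$^\infty$ trivialisation over $D$.
\end{proof}

\subsection{Proof of Theorem \ref{t:compare}, first part}
Suppose that $F$ is topologically trivial at $a$. By Lemma \ref{l:invert}, $W_t$ is an $h$-cobordism for $t$ near $a$. Every $h$-cobordism of dimension $\le3$ is a product; in dimension $3$ this uses Perelman's theorem, see \cite[proof of Prop.~6.3]{HJ}. So Theorem \ref{t:main} gives (a). The ``if'' part of (c) follows in the same way from the smooth case of Lemma \ref{l:invert}.\fin

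\begin{remark}
Let $d\ge6$ and $a\notin B(F)$. By the $s$-cobordism theorem, $a\notin B_N(F)$ if and only if the Whitehead torsions of the components of $W_t$ vanish for $t$ near $a$. This is automatic if the ends of $X_a$ are simply connected.
\end{remark}

\subsection{Realising an invertible cobordism}
Shiota \cite{Sh0} used non-trivial $h$-cobordisms to produce Nash manifolds which are diffeomorphic but not Nash diffeomorphic. We make this phenomenon occur among the fibres of one polynomial.

\begin{proposition}\label{p:realise}
Let $Q$ be a nonsingular algebraic set of dimension $d$. Let $q:Q\to\bR$ be a proper polynomial function, bounded below, having $0$ as a regular value, and put $M=q^{-1}(0)$. Let $W$ be an invertible cobordism from some $M'$ to $M$ which is not a product. Then there is a polynomial $P$ on $Q\times\bR$, not identically zero on $Q\times\{0\}$, whose restriction $F$ to $X:=Q\times(\bR\m\{0\})$ satisfies $0\in B_N(F)\m B(F)$.
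\end{proposition}

Here $X$ is viewed as the algebraic set $Q\times\{yz=1\}$.

\begin{proof}
\emph{Step 1: the polynomial.} By invertibility, $M'$ embeds in $M\times(0,1)$ and cuts $M\times[0,1]$ into $W$ and a second invertible cobordism $W^*$ from $M'$ to $M$. Identify $[0,1]$ with the half-circle $\{\omega\in S^1\mid\omega_2\ge0\}$. Choose a smooth function $\tilde H$ on $M\times S^1$ with the following properties. It is odd in $\omega$, it equals $\omega_1$ near $\{\omega_2=0\}$, and $0$ is a regular value. Over the upper half-circle, $\{\tilde H\ge0\}=W$ and $\{\tilde H\le0\}=W^*$. By oddness, $W$ and $W^*$ are exchanged over the lower half-circle. The diffeomorphism types of these four cobordisms do not change under C$^1$-small perturbations of $\tilde H$.

Approximate $\tilde H$ by a polynomial, take its odd part in $\omega$, and homogenise using $\omega_1^2+\omega_2^2=1$. We get an approximation of the form
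\[ H(u;\omega_1,\omega_2)=\sum_{j=0}^kb_j(u)\,\omega_1^{k-j}\omega_2^j,\qquad k\text{ odd}, \]
where the $b_j$ are polynomials on $Q$ and $b_0>0$ on $M$. Adding to $b_0$ a large multiple of $q^2(1+\|u\|^2)^L$ with $L$ large, we may assume that $b_0>0$ on $Q$. On $Q\times\bR$ put $\lambda:=(q(u)^2+y^2)^{1/2}$ and
\[ P(u,y):=H(u;q(u),y)+\eta\,\lambda^{2N}. \]
We take $2N>k$ so large that the first term is $o(\lambda^{2N})$ at infinity. Then $P$ is proper for every $\eta>0$. Since $\{q\le0\}$ is compact, we have $b_0+\eta q^{2N-k}>0$ on $Q$ for small $\eta>0$. By Sard's theorem we may also assume that $-\eta$ is a regular value of $H(u;q(u),y)/\lambda^{2N}$ on $\{\lambda>0\}$.

Now $P(u,0)=q^k(b_0+\eta q^{2N-k})$. So $P^{-1}(0)$ meets $\{y=0\}$ exactly along $M\times\{0\}=\{\lambda=0\}$, and it contains no critical point of $P$ outside this set. As $P$ has finitely many critical values, $0\in\Reg F$.

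\smallskip
\emph{Step 2: the cobordisms $W_t$.} The function $\lambda^{-2}$ is an exhaustion of $X_0$, so $X_0\cap\{\lambda\ge\delta\}$ is a core for small $\delta>0$. By Ehresmann's theorem it deforms to $X_t\cap\{\lambda\ge\delta\}$ for small $t$. For small $t\ne0$, the compact manifold $P^{-1}(t)$ is transversal to $\{y=0\}$, and $y^{-2}$ is an exhaustion of $X_t$. By Lemma \ref{l:indep}, $W_t$ is the disjoint union of the two cobordisms
\[ \{P=t,\ \lambda\le\delta,\ y\ge0\},\qquad\{P=t,\ \lambda\le\delta,\ y\le0\}. \]

Identify a neighbourhood of $M$ in $Q$ with the product of $M$ and an interval on which $q$ is the coordinate. Write $(q,y)=\lambda\omega$. Then $P=\lambda^kH_\lambda$, where $H_\lambda$ is a smooth family of functions on $M\times S^1$, $\lambda\in[0,\delta]$, with $H_0=H|_{M\times S^1}$. For small $\delta$, each $H_\lambda$ has $0$ as a regular value and does not vanish on $\{\omega_2=0\}$. So there is a vector field $\zeta=\partial_\lambda+\xi$ on $M\times S^1\times[0,\delta]$, with $\xi$ tangent to $M\times S^1$ and zero near $\{\omega_2=0\}$, such that $\zeta(H_\lambda)=0$ near $\{H_\lambda=0\}$. Then $\zeta(H_\lambda)=\mu H_\lambda$ for a smooth function $\mu$, and
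\[ \zeta(P)=(k/\lambda+\mu)P. \]
Decreasing $\delta$, we may assume that $k/\lambda+\mu>0$. On each trajectory where $P\ne0$, the function $|P|$ then increases from $0$, with non-zero derivative. As in Milnor's inflation of the tube \cite{Mi2}, for $t>0$ the flow maps $\{P=t,\ \lambda\le\delta\}$ diffeomorphically onto
\[ \{H_\delta\ge t\delta^{-k}\}\subset M\times S^1, \]
preserving the sign of $y$. For $t<0$ the inequality is reversed. When $\delta$ and then $t$ are small, $H_\delta-t\delta^{-k}$ is C$^1$-close to $\tilde H$. Hence
\[ W_t\cong W\sqcup W^*\qquad\text{for all small }t\ne0. \]
This cobordism is invertible and is not a product. So $0\notin B(F)$ by Lemma \ref{l:invert}, and $0\in B_N(F)$ by Theorem \ref{t:main}.
\end{proof}

\subsection{Proof of Theorem \ref{t:compare}, second part}
For $d\ge5$ there is a closed hypersurface $M\subset\bR^d$ which is an end of a non-product $h$-cobordism.

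If $d\ge6$, let $M$ be the boundary of a smooth regular neighbourhood of a finite $2$-complex in $\bR^d$ with fundamental group $\bZ/5$. Then $\pi_1(M)=\bZ/5$. This group has non-zero Whitehead group, and every torsion is realised by an $h$-cobordism on $M$, see \cite{Mi1}.

If $d=5$, let $M\subset\bR^5$ be a connected sum of copies of $S^2\times S^2$ which admits an exotic smooth structure $M'$, see \cite{Pk}. The manifolds $M$ and $M'$ are $h$-cobordant by \cite{Wa}.

In both cases the $h$-cobordism is invertible. After a small isotopy, $M$ is the regular zero level of a polynomial $q$ on $\bR^d$ which tends to $+\infty$ at infinity. Indeed, one approximates a smooth defining function on a large ball and adds a high power of a suitable multiple of $\|u\|^2$. Let $P$ be given by Proposition \ref{p:realise}, with $Q=\bR^d$. Choose $u_0$ with $P(u_0,0)\ne0$ and define
\[ f(x,y):=P(u_0+yx,\,y),\qquad(x,y)\in\bR^d\times\bR. \]
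A substitution of this kind underlies the examples of \cite{TZ}. The map $(x,y)\mapsto(u_0+yx,y)$ is a Nash automorphism of $\{y\ne0\}$, and $f$ is a non-zero constant on $\{y=0\}$. So $f$ and $F$ are Nash isomorphic over a neighbourhood of $0$. Hence $0\in B_N(f)\m B(f)$, and by Theorem \ref{t:main} the polynomial $f$ is not semialgebraically trivial at $0$. This proves (b).

For the ``only if'' part of (c), let $W$ be a non-product invertible cobordism between closed $3$-manifolds, and put $M=\partial_+W$. Then $M$ bounds a compact $4$-manifold. By the Nash-Tognoli theorem \cite[Ch.~14]{BCR}, the double of the latter is diffeomorphic to a nonsingular algebraic set $Q$. Up to isotopy, $M$ is a regular level of a polynomial on $Q$. Proposition \ref{p:realise} gives a map with $d=4$ and $B_N(F)\ne B(F)$.\fin

\begin{remark}\label{r:four}
By \cite{Ma}, each region bounded by a smooth $3$-sphere in $S^4$ has interior diffeomorphic to $\bR^4$. Removing an open disc from it gives an invertible cobordism, by Lemma \ref{l:collar}. So a counterexample to the smooth Schoenflies conjecture would give, by the construction above with $M=S^3$, a polynomial $f:\bR^5\to\bR$ with $B_N(f)\ne B(f)$. A non-product $4$-dimensional $h$-cobordism is not enough for this construction, since it need not be invertible; cf.\ \cite[Question 6.4]{HJ}.
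\end{remark}

\section{Global triviality}\label{s:global}

\subsection{Proof of Theorem \ref{t:global}}
By (T2), $\Reg F$ has a finite partition into cells $A$ with Nash trivialisations $\Psi:V\times A\to F^{-1}(A)$, where $V$ depends on $A$. Let $\pi$ be a Nash tubular retraction onto $A$. Then $e_A(v,t):=r(\Psi(v,\pi(t)),t)$ is a partial trivialisation over an open semialgebraic neighbourhood of $A$, and $A\subset C(e_A)$. By Lemma \ref{l:indep} and Theorem \ref{t:main}, we have $A\m B_N(F)\subset\Int C(e_A)$. By Proposition \ref{p:key}, the set $\Int C(e_A)$ is semialgebraic and $F$ is Nash trivial over it. Hence
\[ \bR^p\m B_N(F)=\bigcup_A\Int C(e_A), \]
which proves the first claim.

For the second claim we adapt the usual proof of the homotopy invariance of bundles. Identify $U$ with $\bR^p$, and let $E\to U\times\bR$ be the pull-back of $F$ by $(t,\lambda)\mapsto\lambda t$. It is Nash trivial over each set of a finite open semialgebraic cover $\{O_i\}$. We claim that there are semialgebraic C$^1$ functions $0=\lambda_0\le\dots\le\lambda_N=1$ on $U$ such that:
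\begin{itemize}
\item[$(*)$] over $\supp(\lambda_j-\lambda_{j-1})$, the graphs of $\lambda_{j-1}$ and $\lambda_j$ lie in a single set $O_{i(j)}$.
\end{itemize}

Take a cylindrical decomposition of $U\times[0,1]$ adapted to a closed semialgebraic shrinking of $\{O_i\}$. Extend its sections to neighbourhoods of the cells of $U$ by retractions. We get a finite open semialgebraic cover $\{T_\alpha\}$ of $U$, and continuous semialgebraic functions $0=\xi_{\alpha,0}<\dots<\xi_{\alpha,l_\alpha}=1$ on $T_\alpha$, such that each closed band between consecutive graphs lies in one $O_i$. Let $\{\phi_\alpha\}$ be a semialgebraic partition of unity with $\supp\phi_\alpha\subset T_\alpha$, and put $\sigma_\alpha=\phi_1+\dots+\phi_\alpha$. The functions
\[ \max\bigl(\sigma_{\alpha-1},\min(\xi_{\alpha,j},\sigma_\alpha)\bigr), \]
extended by $\sigma_\alpha$ outside $T_\alpha$ and ordered lexicographically, are continuous and satisfy $(*)$. Their successive differences form a partition of unity. Replacing it by a close semialgebraic C$^1$ partition of unity with smaller supports preserves $(*)$. This proves the claim.

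By $(*)$, the restrictions of $E$ to the graphs of $\lambda_{j-1}$ and $\lambda_j$ are isomorphic over $U$. Indeed, we use the trivialisation over $O_{i(j)}$ where both graphs lie in this set, and the identity outside $\supp(\lambda_j-\lambda_{j-1})$. Composing these isomorphisms gives a semialgebraic C$^1$ trivialisation of $F$ over $U$. We conclude by (T3).\fin

\subsection{Proof of Corollaries \ref{c:ams} and \ref{c:euclid}}
In Corollary \ref{c:ams}, Theorems \ref{t:compare}(a) and \ref{t:global} show that $F$ is Nash trivial over $\bR^p$. Its fibre $V$ is therefore contractible. So $V_1$ is a compact contractible manifold of dimension $d\le3$, hence a disc (by Perelman's theorem if $d=3$). By (T3), $V$ is Nash diffeomorphic to $\Int V_1$, and by (T4) the latter is Nash diffeomorphic to $\bR^d$. This proves Corollary \ref{c:ams}.

By the disc theorem, every smoothly embedded closed $d$-disc in $\bR^d$ is a core. In Corollary \ref{c:euclid} we may thus apply Lemma \ref{l:indep} with $K$ a disc, and condition (c) holds at every value. Theorems \ref{t:main} and \ref{t:global} finish the proof.\fin

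\end{document}
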